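\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\title[Pluricanonical lcK manifolds and Liouville's theorem]{Pluricanonical lcK manifolds are Vaisman:\\ a proof by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Moroianu and S.~Moroianu proved that a compact pluricanonical locally conformally K\"ahler manifold has parallel Lee form. We give a short proof that reduces this to the fact that a bounded entire function is constant. It uses no curvature, no Laplacian and no integration over the manifold. The same proof applies to complete manifolds, which answers a question in their paper.
\end{abstract}

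\maketitle

\section{Introduction}

Let $(M,J,g)$ be a connected Hermitian manifold, with fundamental form $\Omega=g(J\cdot,\cdot)$. As usual in this subject, the complex dimension is $n\ge2$. The metric is \emph{locally conformally K\"ahler} (lcK) if
\[
d\Omega=\theta\wedge\Omega
\]
for a closed $1$-form $\theta$, the \emph{Lee form}. Let $\nabla$ be the Levi-Civita connection. Following Kokarev \cite{K}, an lcK metric is \emph{pluricanonical} if $(\nabla\theta)^{1,1}=0$, that is,
\[
(\nabla\theta)(U,V)+(\nabla\theta)(JU,JV)=0\qquad\text{for all }U,V.
\]
It is \emph{Vaisman} if $\theta$ is parallel and nonzero.

\begin{theorem}
Let $(M,J,g)$ be a pluricanonical lcK manifold. If $M$ is compact, or more generally if $g$ is complete, then $\nabla\theta=0$. Thus $g$ is Vaisman, unless it is K\"ahler.
\end{theorem}

\subsection*{Previous results}
The compact case was announced by Ornea and Verbitsky in a preprint that was later withdrawn \cite{OV1}, and was proved by A.~Moroianu and S.~Moroianu \cite[Theorem~1]{MM}. I know of three approaches to it.

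\begin{enumerate}
\item Moroianu and Moroianu \cite{MM} observe that the Lee field $\xi=\theta^\sharp$ commutes with $J\xi$. They compute the first and second Lie derivatives of $S=\nabla\xi$ along these fields, derive the identity
\[
(\Lie_\xi^2+\Lie_{J\xi}^2)\operatorname{tr}(S^2)=4\operatorname{tr}\big((\Lie_\xi S)^2\big)+8\operatorname{tr}(S^4),
\]
and evaluate it at a maximum of $\operatorname{tr}(S^2)$.

\item Ornea and Verbitsky (\cite{OV2}, \cite[\S39.3]{OV3}) go through lcK manifolds with potential. They use embeddings into Hopf manifolds and the classification of surfaces of K\"ahler rank one.

\item Addison, Dr\u{a}ghici and Lejmi \cite{ADL} integrate a Bochner-type formula involving the star-Ricci curvature. Their theorem also covers certain non-integrable almost complex structures, which are not considered here.
\end{enumerate}

All three use compactness. Whether a complete pluricanonical manifold must be Vaisman is left open in \cite[\S4]{MM}; see also \cite[Remark~39.23]{OV3}.

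\subsection*{What is new}
We keep the starting point of \cite{MM}: the fields $\xi$ and $J\xi$ commute and preserve $\Omega$. We reprove this in a few lines. The main computation of \cite{MM} is then replaced by one observation. If $A(x+iy)$ is the pull-back of $J$ to a point $p$ by the time-one flow of $x\xi+yJ\xi$, then
\[
z\longmapsto (A(z)+J_p)^{-1}\quad\text{is a bounded entire function.}
\]
So no differential identity for $\nabla\theta$ is needed; indeed, $\nabla\theta$ is never differentiated. Compactness serves only to make the flows exist for all time. The complete case, which to my knowledge is new, therefore needs no extra work.

Besides Liouville's theorem and the calculus of flows and Lie derivatives, we use three textbook facts: the Nijenhuis tensor of a complex manifold vanishes, $J$ is parallel for a K\"ahler metric, and the Levi-Civita connection transforms by the usual formula under a conformal change. No result of lcK geometry is assumed.

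\section{The proof}

\begin{lemma}
Let $X$ be a vector field on a Hermitian manifold $(M,J,g)$. If $X$ and $JX$ are complete, commute, and preserve $\Omega$, then $\Lie_XJ=0$.
\end{lemma}

\begin{proof}
For $z=x+iy\in\C$, let $\Phi_z$ be the composition of the time-$x$ flow of $X$ and the time-$y$ flow of $JX$. Fix $p\in M$ and put
\[
A(z)=(\Phi_z^*J)_p\in\operatorname{End}_\R(T_pM),\qquad\text{so that } A^2=-\Id .
\]
The vanishing of the Nijenhuis tensor says that $\Lie_{JX}J=J\Lie_XJ$. Since the flows commute, pulling this back by $\Phi_z$ gives
\begin{equation}\label{CR}
\partial_yA=A\,\partial_xA .
\end{equation}

Since $\Phi_z$ preserves $\Omega$, we have $\Omega(v,Av)=|d\Phi_z(v)|^2\ge0$ for $v\in T_pM$. Hence
\[
|v|^2=\Omega(v,J_pv)\le\Omega\big(v,(A+J_p)v\big)\le|v|\,|(A+J_p)v| .
\]
So $K=(A+J_p)^{-1}$ exists for every $z$, and $\|K\|\le1$.

Multiplying the identity $A(A+J_p)=(A+J_p)J_p$ by $K$ on the left and on the right gives $KA=J_pK$. Therefore, by \eqref{CR},
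\[
\partial_yK=-K(\partial_yA)K=-KA(\partial_xA)K=-J_pK(\partial_xA)K=J_p\,\partial_xK .
\]
This is the Cauchy--Riemann equation. For each $v$, the map $z\mapsto K(z)v$ is thus a bounded entire function with values in $(T_pM,J_p)\cong\C^n$. By Liouville's theorem $K$ is constant. Hence $A$ is constant, and $(\Lie_XJ)_p=\partial_xA(0)=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put $\xi=\theta^\sharp$ and $S=\nabla\xi$. The endomorphism $S$ is symmetric because $d\theta=0$, and the pluricanonical condition says that $JS+SJ=0$. We check the hypotheses of the Lemma for $X=\xi$.

\smallskip
\emph{The fields $\xi$ and $J\xi$ preserve $\Omega$.}
Locally $\theta=df$, and $e^{-f}g$ is K\"ahler, with Levi-Civita connection
\[
D_UV=\nabla_UV-\tfrac12\big(\theta(U)V+\theta(V)U-g(U,V)\xi\big).
\]
For $U=\xi$ the last two terms cancel, so $D_\xi-\nabla_\xi$ is a scalar on vectors, and $\nabla_\xi J=D_\xi J=0$. Thus $\nabla_\xi\Omega=0$, and
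\begin{equation}\label{Lxi}
(\Lie_\xi\Omega)(U,V)=\Omega(SU,V)+\Omega(U,SV)=g\big((JS+SJ)U,V\big),
\end{equation}
which vanishes by hypothesis. Next, $\iota_{J\xi}\Omega=-\theta$ and $\theta(J\xi)=0$, so Cartan's formula gives $\Lie_{J\xi}\Omega=-d\theta+\theta\wedge\theta=0$.

\smallskip
\emph{They commute and are complete.}
Applying $\Lie_\xi$ to $d\Omega=\theta\wedge\Omega$ gives $(\Lie_\xi\theta)\wedge\Omega=0$. As $\Omega$ is nondegenerate and $n\ge2$, this forces $\Lie_\xi\theta=0$. Applying $\Lie_\xi$ to $\iota_{J\xi}\Omega=-\theta$ now gives $[\xi,J\xi]=0$. Moreover $d|\xi|^2=\Lie_\xi\theta=0$. So $\xi$ and $J\xi$ have constant length in a complete metric, and are therefore complete.

\smallskip
By the Lemma, $\xi$ preserves $J$. It therefore preserves $g=\Omega(\cdot,J\cdot)$, and $2\nabla\theta=\Lie_\xi g=0$.
\end{proof}

\section{Remarks}

\subsection*{Sources of the ideas}
The way we deduce $[\xi,J\xi]=0$ from $\Lie_\xi\Omega=0$ is standard in locally conformally symplectic geometry; see \cite{V} and \cite[\S2.2]{ADL}.

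The operator $K$ is an affine form of the classical Cayley transform
\[
(A+J_p)^{-1}(A-J_p)=\Id-2KJ_p ,
\]
which identifies the complex structures compatible with $\Omega_p$ with the Siegel disc (see \cite{Au}). In these terms, the flows define an entire curve in a bounded domain.

The principle that parabolic leaves force a Monge--Amp\`ere foliation to be holomorphic goes back to Burns \cite{B}, and was extended by Kalka and Patrizio \cite{KP}. Their proofs use a curvature computation and the Ahlfors lemma. The Lemma above is an elementary counterpart of that principle. A Monge--Amp\`ere equation was first used for the present problem in \cite{OV1}.

\subsection*{Completeness cannot be dropped}
The following example is built from the standard Monge--Amp\`ere solution $|\operatorname{Re}w|$ on $\C^n$, $n\geq 2$. On $M=\{w=a+ib: a,b\in\R^n,\ a\ne0\}$ put $r=|a|$, $e=a/r$ and $\alpha=\sum_je_j\,db_j$. Define
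\[
\Omega=d\alpha+dr\wedge\alpha=\sum_{j,k}h_{jk}\,da_j\wedge db_k,
\qquad h=ee^{T}+r^{-1}(\Id-ee^{T}).
\]
The matrix $h$ is symmetric and positive definite, so $\Omega$ is the fundamental form of the Hermitian metric $g=\sum h_{jk}(da_j\,da_k+db_j\,db_k)$. We have $d\Omega=-dr\wedge\Omega$, so $g$ is lcK with $\theta=-dr$. Since $he=e$, the Lee field is $\xi=-\sum_je_j\,\partial/\partial a_j$.

The local flow of $\xi$ fixes $e$ and $b$ and replaces $r$ by $r-t$. It preserves $\alpha$ and $dr$, hence $\Omega$. By \eqref{Lxi}, which holds on every lcK manifold, $g$ is pluricanonical. The flow also preserves each field $\partial/\partial b_j$, but it changes their Gram matrix $h$. So $2\nabla\theta=\Lie_\xi g\ne0$.

\subsection*{The convention $n\ge2$ is necessary}
For $n=1$ every closed $1$-form $\theta$ satisfies $d\Omega=\theta\wedge\Omega$, and $(\nabla\theta)^{1,1}=0$ says only that $\theta$ is harmonic. A nonzero harmonic $1$-form on a compact surface of genus two has zeros, so it is not parallel. The same convention is used implicitly in \cite{MM}, in the proof that $|\theta|$ is constant.

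\end{document}
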